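# Bounding the scalar charge of not quite black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horizonless ultracompact objects may source light scalar fields that ordinary stars cannot. For the 2-2-holes of quadratic gravity, a test field calculation by Li and Ren gave a scalar charge-to-mass ratio $\gamma$ that is nearly independent of the mass and can be of order one. We solve the non-linear problem, including backreaction and the transition region, for a massless scalar with a Yukawa coupling to a cold Fermi gas in Einstein–Weyl gravity. We prove that exact, asymptotically flat scalarized 2-2-holes exist for every sufficiently large mass. Their $\gamma$ falls as the inverse logarithm of the mass. In the large mass limit, $\gamma\le3\sqrt3/13\approx0.40$ for all couplings, and values up to $0.14$ are attained. The charge therefore differs from the test field prediction in both its size and its mass dependence.

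## 1 Introduction

Gravitational waves can reveal scalar forces that act only between very compact objects. No-hair theorems forbid such forces for black holes in minimal scalar models [1], but do not apply to horizonless objects. A concrete candidate for the latter is the 2-2-hole of quadratic gravity [2], which has a nearly Schwarzschild exterior and a highly curved interior. Solutions sourced by gases were found numerically in Refs. [3,4]. Holdom [5] identified and numerically solved the equations of their large mass limit.

Li and Ren [6] proposed that the gas inside a 2-2-hole sources a light scalar. Treating the scalar as a test field and omitting the transition region near the would-be horizon, they obtained a mass-independent $\gamma$ that can reach order one. They anticipated a mild mass dependence from that region and a Fisher–Janis–Newman–Winicour exterior [7], and left the non-linear problem open. Thaalba, Ventagli and Sotiriou [8] later stressed that a scalar grows logarithmically and backreacts strongly near an ultracompact surface, treating the charge as a free parameter. The saturation of a scalar inside dense matter is familiar in other settings [9]. A computer-assisted existence proof is available for an Einstein–Weyl black hole [10], but we know of no existence proof for asymptotically flat 2-2-holes, with or without a scalar.

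In this paper we treat the coupled system analytically. Let $g$ be the magnitude of the Yukawa coupling, $m_f$ the vacuum fermion mass, $\lambda_2$ the Compton wavelength of the massive spin-2 mode, and $r_H=2GM$. We prove three results.

**(I)** For any $g,m_f,\lambda_2>0$ and every sufficiently large $M$, there is an exact asymptotically flat scalarized 2-2-hole of mass $M$, with

$$\varphi_\infty\equiv\frac{\sqrt{4\pi}\,m_f}{g\,m_{\rm Pl}}=\gamma\left[\frac{\ln(r_H/\lambda_2)}{2\sqrt{1+\gamma^2}-1}+\ln\gamma+O(1)\right].\tag{1}$$

In particular, $\gamma\ln(r_H/\lambda_2)\to\varphi_\infty$ as $M\to\infty$.

**(II)** In the large mass limit of the field equations, every 2-2-hole solution that returns to General Relativity (GR) outside the gas, in the sense of Sec. 3.1, obeys

$$\gamma\le\frac{3\sqrt3}{13}.\tag{2}$$

Conversely, each positive $\gamma<\gamma_0=(8\sqrt3-\sqrt{51})/47\approx0.143$ is realized by exact solutions of all sufficiently large masses, provided $g^2\lambda_2m_{\rm Pl}$ is large enough and $m_f$ is adjusted with $M$.

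**(III)** The fermion number $N_f$ and redshifted chemical potential $\mu_\infty$ of the exact solutions satisfy

$$\frac{\mu_\infty N_f}{M}=1-\frac12\sqrt{1+\gamma^2}+O\big((\lambda_2/r_H)^{1/5}\big).\tag{3}$$

Section 2 sets up the field equations. Section 3 solves the large mass limit, bounds the charge, and constructs the exact solutions. Section 4 discusses binaries, and Sec. 5 summarizes. Appendix A contains the estimates that control the massive spin-2 mode.

## 2 Field equations with backreaction

We take

$$\mathcal L=\frac1{16\pi G}\Big(\mathcal R-\frac{\lambda_2^2}{2}C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}-2(\partial\varphi)^2\Big)+\mathcal L_f ,$$

where $G=m_{\rm Pl}^{-2}$ and $\varphi$ is $\sqrt{4\pi G}$ times the canonical scalar. This is the massless limit of the Yukawa model of Ref. [6], with the $\mathcal R^2$ term omitted as in Ref. [3]. After a shift and possibly a reflection of $\varphi$, the fermion mass is $m=g\varphi/\sqrt{4\pi G}$, so the vacuum is $\varphi=\varphi_\infty$. The normalization of $\gamma$ in Ref. [6] corresponds to $\varphi\simeq\varphi_\infty-\gamma GM/r$.

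The cold gas has $\rho+p=\mu n$ and $\rho-3p=m^2\chi$, where

$$p=\frac1{3\pi^2}\int_m^\mu(e^2-m^2)^{3/2}de,\qquad \chi(\mu,m)=\frac1{\pi^2}\int_m^\mu\sqrt{e^2-m^2}\,de\le\frac{\mu^2}{2\pi^2}.$$

Both functions vanish for $m\ge\mu$ and are locally Lipschitz.

Adapting the variables of Ref. [5], we write

$$ds^2=N^2(-dt^2+dx^2)+r^2d\Omega_2^2,\qquad r=\frac R\epsilon,\qquad S=\frac RN,\qquad h=-\frac{S'}S .$$

The constant $\epsilon$ will be small for large holes. We choose the unit of length so that

$$a\equiv\frac3{4\lambda_2^2}=\frac23 .$$

In equilibrium $\mu=\mu_0/N$ with constant $\mu_0$, and gas is present where $s\equiv Nm/\mu_0<1$. The sources are

$$\mathcal P=16\pi GR^2N^2p=P_0S^2F(s),\qquad \mathcal T=4\pi GR^2N^2(\rho-3p)=-\tfrac14P_0S^2sF'(s),$$

with $P_0=4G\mu_0^4/3\pi$ and $F(0)=1$. They are non-negative, and

$$\mathcal T=g^2\chi(\mu_0,Nm)R^2\varphi^2,\qquad \mathcal P+\mathcal T=P_0S^2(1-s^2)_+^{3/2}.$$

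At given $P_0$ they depend on the couplings only through $g^2\lambda_2m_{\rm Pl}$.

Let $K=\epsilon^2/S^2-h'$. Up to a constant factor and a total derivative, the reduced Lagrangian is $6R'^2+2KR^2-S^2K^2/2a-2R^2\varphi'^2+\mathcal P$. We introduce the auxiliary field $Z=-S^2K/a$, which is proportional to the Weyl curvature, and set $Y=2R^2+Z$. The Lagrangian becomes

$$6R'^2+hY'-2R^2\varphi'^2+\frac{\epsilon^2Y+aZ^2/2}{S^2}+\mathcal P .$$

Varying $Y,S,R,\varphi$, and writing $q=R^2\varphi'$, gives

$$\begin{aligned}h'&=\frac{\epsilon^2+aZ}{S^2},& Y''&=\frac{2\epsilon^2Y+aZ^2}{S^2}-2\mathcal P-4\mathcal T,\\ 3RR''&=-aZN^2-R^2\varphi'^2-\mathcal T,\quad& q'&=\mathcal T/\varphi=g^2\chi R^2\varphi .\end{aligned}\tag{4}$$

The remaining field equation is the Hamiltonian constraint, which Eq. (4) preserves:

$$6R'^2+hY'=\frac{2q^2}{R^2}+\frac{\epsilon^2Y+aZ^2/2}{S^2}+\mathcal P.\tag{5}$$

We use the even 2-2-hole center of Refs. [3,5] and the Neumann condition of Ref. [6]. After rescaling $(t,x)$ and $(R,\epsilon)$, the data at $x=0$ are

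$$R=h=Y'=q=0,\qquad R'=S=1,\qquad Y=Z_0,\qquad\varphi=\varphi_c\ge0,$$

and Eq. (5) fixes $P_0=6-\epsilon^2Z_0-Z_0^2/3$. Then $g_{tt}$ and $g_{rr}$ vanish as $r^2$. In integral form, with unknowns $R/x,S,Y,\varphi$, Eq. (4) is a contraction near $x=0$. The solution is thus unique and depends continuously on the parameters, including at $\epsilon=0$.

The analysis rests on four combinations:

$$D=Z'/a,\qquad J=hY-D,\qquad \mathcal M=\tfrac14Y'+\tfrac12J,\qquad E=h+3R'/R .$$

Inserting Eqs. (4) and (5) into $Z''=Y''-4R'^2-4RR''$ gives the first identity below. The other two then follow from Eq. (4):

$$J'=4(\mathcal P+\mathcal T)-\frac{\epsilon^2Y}{S^2},\qquad \mathcal M'=\frac{aZ^2}{4S^2}+\frac32\mathcal P+\mathcal T,\qquad E'=\frac{\epsilon^2}{S^2}-\frac{3R'^2+\mathcal T}{R^2}-\varphi'^2 .\tag{6}$$

The definitions also imply

$$\frac{R^2N'}N=\frac{R^2(2h+E)}3=\mathcal M+\frac D3-\frac{hZ}2,\qquad R^2E=\frac34Y'+\frac J2-\frac{hZ}2,\tag{7}$$

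$$6R'^2+hY'=aR^2(E^2-h^2)+ahD.\tag{8}$$

## 3 Non-linear scalar profiles for 2-2-holes

### 3.1 The large mass limit

We first set $\epsilon=0$. This neglects the intrinsic curvature of the spheres but retains the interior, the transition region and the backreaction. For $\varphi_c=0$ it gives the limiting equations of Ref. [5]. Define

$$\Pi=\int_0^x\mathcal P,\qquad\Theta=\int_0^x\mathcal T,\qquad\Omega=\int_0^x\frac{aZ^2}{4S^2}=\frac14\int_0^xZh' .$$

Equations (4) and (6) integrate to

$$J=4(\Pi+\Theta),\qquad Y'=4\Omega-2\Pi-4\Theta,\qquad RR'=\Omega+\frac\Pi6-\frac\Theta3-\frac{hY}6.\tag{9}$$

**Shooting.** For $0<Z_0<\sqrt{18}$, both $h$ and $E$ are initially positive. While they remain so, $S\le1$ decreases, $N$ increases and $\varphi$ is non-decreasing. The gas therefore fills a single interval $[0,x_s)$.

Since $E>0$, Eq. (6) puts $R'/R$ and $\varphi'$ in $L^2$ away from the origin. On bounded intervals this bounds $\ln R$, $\varphi$ and $\int h$, and hence $\ln S$ and $J$. The equation $Z'=a[h(2R^2+Z)-J]$ is linear in $Z$, so $Z$ is bounded, and Eq. (4) bounds the other variables. There are thus three possibilities.

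- $\mathcal A$: $h$ reaches zero. There $h'<0$, because $h=h'=0$ would give $h''=-a^2J/S^2<0$, contradicting $h>0$ just before. Equations (5) and (8) show that $E\neq0$ at this point.
- $\mathcal B$: $E$ reaches zero with $h>0$. There $E'\le-h^2/3<0$.
- $\mathcal G$: the solution exists with $h,E>0$ for all $x>0$.

The sets $\mathcal A$ and $\mathcal B$ of data $(\varphi_c,Z_0)$ are open by transversality.

At $Z_0=0$ we have $Z''(0)=-16$, so $h$ is immediately negative. Small positive $Z_0$ therefore lies in $\mathcal A$. At $Z_0=\sqrt{18}$ there is no gas, so $Z'=ahY>0$ and $h'\ge aZ_0$. This cannot continue indefinitely with $E>0$, since $h-E\in L^2$. Nearby data therefore lie in $\mathcal B$. Both statements are uniform for bounded $\varphi_c$. By connectedness, $\mathcal G$ contains a solution for every $\varphi_c\ge0$.

From now on we consider solutions in $\mathcal G$. If $Z$ eventually has one sign, then $h$ is eventually monotone. It is also bounded, because $h>0$ and $h-E\in L^2$. Since $S\le1$,

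$$Z\text{ eventually of one sign}\quad\Longrightarrow\quad\int^\infty|Z|\,dx<\infty.\tag{10}$$

**Positivity of $Y$.** Suppose $Y$ first vanishes at a point labeled $i$. There $Y'\le0$, so Eq. (9) gives $\Omega_i\le J_i/4$. Moreover,

$$(S^2h^3)'=3aZh^2-2S^2h^4\le\frac{9a^2Z^2}{8S^2}=\frac{9a}2\Omega',$$

so $S_i^2h_i^3\le9aJ_i/8$.

At this point $Z<0$ and $D=-J<0$. By Eq. (10), $D$ has a first later zero, labeled $k$. Between the two points $|Z|$ increases and $h$ decreases. From $Y''\le Zh'$ we get

$$Y'\le|Z|(h_i-h)\le S_i^2|h'|(h_i-h)/a .$$

Integrating,

$$J_k=h_kY_k\le\frac{S_i^2h_k(h_i-h_k)^2}{2a}\le\frac{2S_i^2h_i^3}{27a}\le\frac{J_i}{12}.$$

This contradicts the monotonicity of $J$. Hence $Y>0$ everywhere, and consequently $Z'\ge-aJ$.

**Decay of $Z$.** Let $\varphi_c>0$. Then $q$ is positive and non-decreasing, and $q/R^2\in L^2$. Since $\ln R$ is uniformly continuous at large $x$, it follows that $R\to\infty$. As $N\ge R$, the gas ends at a finite $x_s$.

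Beyond $x_s$, $J$ is constant and $Y$ is convex. If $Y$ were bounded above, $Z$ would tend to $-\infty$, contrary to Eq. (10). So $Y\to\infty$, and eventually $Y'>0$. If $Z\ge0$ and $D\ge0$ at a late point, then $D'=h'Y+hY'$ keeps both positive afterwards, which again contradicts Eq. (10). Thus $Z\ge0$ implies $D<0$ at large $x$.

Nor can $Z$ stay non-negative, since then $D=hY-J\to\infty$. Hence $Z$ is eventually negative. It is integrable and its derivative is bounded below, so $Z\to0$.

Now let $\varphi_c=0$. Then

$$Z''=aZ(Z+\tfrac43R^2)/S^2-2\mathcal P-4R'^2 .$$

At a critical point of $Z$, Eqs. (5) and (8) give $|Z|\le\sqrt2R^2E/N$. Also $E/N\to0$, because $E$ decreases and $N'/N\ge E/3$. Late critical points with $Z\le0$ are therefore strict maxima. By Eq. (10), $Z\le0$ then implies $Z'>0$ at large $x$.

So $Z$ either increases to zero from below or is eventually positive. In the second case $h$ increases, $S$ decays exponentially and $J$ is bounded. Then $Z'$ is bounded below, and again $Z\to0$.

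**Asymptotics.** In all cases $h$ is eventually monotone and bounded, and $Z\to0$. Thus $\Omega$ converges. Since $Y>0$, Eq. (9) forces $\Pi$ and $\Theta$ to converge, with $Y'\to4b$ for some $b\ge0$.

By Eq. (7), $R^2E\to3b+J_\infty/2>0$. Hence $R$ and $Y$ are bounded away from zero at large $x$, and $Y'/Y\to0$. We also have $\int_x^{x+1}hY\to J_\infty$. Monotonicity of $h$ then gives $hY\to J_\infty$, that is, $D\to0$.

Multiplying Eq. (5) by $R^2/2$ gives

$$3(RR')^2+\tfrac12R^2hY'-q^2=R^2(\Omega'+\mathcal P/2)\ge0.$$

The non-decreasing function $q$ is therefore bounded, and the left side converges. Its limit is zero, since $R^2=O(x)$ and $\Omega'+\mathcal P/2$ is integrable. Thus

$$q_\infty^2=3b^2+bJ_\infty,\qquad \mathcal M_\infty=b+J_\infty/2.\tag{11}$$

Set $\gamma=q_\infty/\mathcal M_\infty$, which Sec. 3.3 identifies with the physical ratio. Then

$$b/\mathcal M_\infty=\sqrt{1+\gamma^2}-1,\qquad J_\infty/\mathcal M_\infty=4-2\sqrt{1+\gamma^2}.\tag{12}$$

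For $\varphi_c=0$ we have $b=0$, so $xh\to\infty$ and $S$ decays faster than any power. Then $Y'\le2\int_x^\infty\mathcal P$ shows that $Y$ and $R$ are bounded. This proves that the limiting equations of Ref. [5] have a solution with the required asymptotics. Its identity $J_\infty=2\mathcal M_\infty$ is the relation $T_\infty S_{22}=M/2$ checked numerically there.

**Completeness of $\mathcal G$.** Say that a global $\epsilon=0$ solution *returns to GR* if it contains gas of bounded support, $\liminf_{x\to\infty}R>0$, and $Z,Z'\to0$. For such a solution $Y$ is eventually positive and convex, and $hY\to J_\infty>0$. Equation (7) gives $E>0$ at large $x$, and hence everywhere. A non-positive interior minimum of $h$ would have $Z=0$ and $h''=a^2(2R^2h-J)/S^2<0$, which is impossible. Therefore every such solution lies in $\mathcal G$.

### 3.2 Range of the scalar charge

The dependence of $\mathcal P$ on $S$ and $s$ gives $\mathcal P'=-2h\mathcal P-4\mathcal TN'/N-4q'\varphi'$. Hence, for solutions in $\mathcal G$,

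$$\big(q^2+\tfrac12R^2\mathcal P\big)'=\mathcal P(RR'-R^2h)-2R^2\mathcal T\frac{N'}N\le\mathcal P\Big(\Omega+\frac\Pi6\Big),$$

where we used Eq. (9) and $h,Y,N'>0$.

Let $j=J_\infty/4\ge\Pi_\infty$. Equation (9) gives $\Omega_\infty=b+j-\Pi_\infty/2$. Integrating the inequality,

$$q_\infty^2\le\Pi_\infty\Omega_\infty+\frac{\Pi_\infty^2}{12}=\Pi_\infty(b+j)-\frac5{12}\Pi_\infty^2\le bj+\frac7{12}j^2 .$$

Comparison with Eq. (11) yields $(6b-j)(6b+7j)\le0$. Thus $b\le j/6$ and $b/\mathcal M_\infty\le1/13$. By Eq. (12),

$$\gamma^2\le\Big(\frac{14}{13}\Big)^2-1=\frac{27}{169},$$

which proves Eq. (2).

To find large charges, fix $\varphi_c>0$, rescale $(x,R)\to(x,R)/g$, and let $g\to\infty$. The rescaled equations are regular in $1/g$. Their limit has $S=1$, $Z=Z_0$ and

$$6R'^2=2q^2/R^2+aZ_0^2/2+\mathcal P .$$

In this limit the gas ends at a finite point. Otherwise the increasing functions $R$ and $\varphi$ would both be bounded, contradicting $\varphi'=q/R^2$. By compactness in $Z_0\in[0,\sqrt{18}]$, solutions in $\mathcal G$ have $x_s=O(1/g)$ in the original variables. Hence $J_\infty=O(1/g)$, and $b\le j/6$ gives $\Omega_\infty=O(1/g)$. On the other hand, $Z'\ge-aJ_\infty$ implies $\Omega_\infty\ge Z_0^3/(12J_\infty)$. Therefore $Z_0\to0$.

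In the limiting problem with $Z_0=0$, we have $(RR')'=\mathcal P/6-\mathcal T/3$, and $q=\sqrt3RR'$ at the surface. It follows that

$$\frac{J_\infty}{q_\infty}=8\sqrt3+\frac{12\,\Theta_\infty}{q_\infty},\qquad 0\le\Theta_\infty=\int\varphi\,dq\le\varphi(x_s)\,q_\infty .$$

As $\varphi_c\to0$, this solution tends to $R=x$, $\varphi=0$ on bounded intervals. Thus $R(x_s)\to\infty$ and $\varphi(x_s)\propto1/R(x_s)\to0$. By Eq. (12), $J_\infty/q_\infty=8\sqrt3$ corresponds to $\gamma=\gamma_0$.

Therefore, given $\gamma_1<\gamma_0$, there is a $\varphi_c>0$ such that for all large $g$, every solution in $\mathcal G$ with this $\varphi_c$ has $\gamma>\gamma_1$.

### 3.3 Asymptotically flat 2-2-holes

We now restore $\epsilon>0$. The task is to suppress the growing spin-2 mode all the way to infinity, which we do by shooting in the manner of Ważewski [11]. Define

$$W=\frac YS,\qquad X=Y'+J=4\mathcal M-J,\qquad\delta=\sqrt{\epsilon+1/W},\qquad u_\pm=\frac{WZ\pm\sqrt Y D}{\delta}.$$

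A dot denotes $d/d\theta=S\,d/dx$, so $\dot W=X+D$. The variables $u_+$ and $u_-$ measure the growing and decaying modes. The symbol $\asymp$ means that a ratio lies between positive constants.

Assume $\varphi_c\ge\sqrt\epsilon$. Given $c>0$ and a sufficiently large $\Lambda(c)$, we say that a solution *enters* at $x_1$ if:

- $h,E>0$ on $(0,x_1]$;
- at $x_1$, we have $J,Y>c$, $\;Y'>-c/2$, $\;\mathcal M<1/c$, $\;W>\Lambda$, $\;\epsilon W<1$, $\;|u_+|<2$ and $|u_-|<1$;
- either $s(x_1)>1$, or $R^2<1/c$ on $[0,x_1]$.

It *exits* when $|u_+|$ first reaches 2 afterwards, and is *trapped* if this never happens. Appendix A proves the following.

**(a)** Exits are transversal, and trapped solutions exist for all later $\theta$. Until exit, $Y\ge c/2$, $N'>0$, $|u_-|<1$, and

$$\dot W\asymp X\asymp1+\epsilon W,\qquad\frac{d\mathcal M}{dW}=O(W^{-2}),\qquad\frac{R^2N'}N=\mathcal M+O(\delta),\tag{13}$$

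$$X^2=4\mathcal M^2+4q^2+\epsilon^2W^2+Y\mathcal P+O(\delta X).\tag{14}$$

Wherever gas remains, $R\asymp1$, $N\asymp W$, $q=O(\varphi)$ and $\varphi=O(1/W)$.

**(b)** At $\epsilon=0$, every solution in $\mathcal G$ enters for some $c$ and $x_1$.

**(c)** At $\epsilon=0$, a solution that has entered lies in $\mathcal A$, $\mathcal B$ or $\mathcal G$ according as it exits with $u_+=-2$, exits with $u_+=2$, or is trapped.

Fix $\varphi_{\max}>0$ and a rectangle $[0,\varphi_{\max}]\times[Z_-,Z_+]$ with lower edge in $\mathcal A$ and upper edge in $\mathcal B$. Its intersection with $\mathcal G$ is compact, and entry is an open condition. This intersection therefore has a neighborhood $\mathcal O$, with closure disjoint from those edges, with the following property. For small $\epsilon$, all solutions with data in $\overline{\mathcal O}$ enter before a common point $x_*$ and do not exit before $x_*$. Finitely many pairs $(c,x_1)$ suffice. Constants below depend on the couplings and $\varphi_{\max}$, but not on $\epsilon$ or the data.

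**Trapped solutions are asymptotically flat.** We have $dx/R^2=2\,d\theta/[W(1-Z/Y)]$, which is integrable for $\epsilon>0$ by Eq. (13). So $N$ and $\varphi$ have finite limits, and $r\simeq W/(2\epsilon N_\infty)\to\infty$. Then $Y\to\infty$ and $D\to0$, and Eq. (A2) gives $X-\epsilon W\to0$. With proper distance $dz=N\,dx$,

$$\frac{dr}{dz}=\frac{2X-4\mathcal M-aD}{2\epsilon W(1-Z/Y)}=1-\frac{GM}r+o(1/r),\qquad r^2\frac{d\ln N}{dz}\to GM,\qquad r^2\frac{d\varphi}{dz}\to\gamma GM,$$

where

$$GM=\frac{\mathcal M_\infty}{\epsilon^2N_\infty},\qquad\gamma=\frac{q_\infty}{\mathcal M_\infty},\qquad\mathcal M_\infty\asymp1.\tag{15}$$

**Their charge.** Since $\varphi\ge\sqrt\epsilon$, the gas ends by $W=O(\epsilon^{-1/2})$. Label the point $\max(x_1,x_s)$ by 2. We claim that, for some $\kappa>0$,

$$W_2\asymp N_2\asymp1/\gamma,\qquad\varphi_2=O(\gamma),\qquad\gamma=O(\varphi_c^\kappa).\tag{16}$$

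If $s(x_1)\ge1/3$, then $\varphi_c$ is bounded below and all these quantities are of order one.

Otherwise $s=1$ at point 2, so $\varphi_2\asymp1/W_2$ and $q_\infty=O(1/W_2)$. Since $(\ln s)'=O(1)$, the interval where $1/3\le s\le2/3$ has length bounded below. On it $\mathcal T\asymp S^2\ge{\rm const}/W_2^2$, so $q'=\mathcal T/\varphi$ gives $q_\infty\asymp1/W_2$. Finally, $(\ln\varphi)'=O(1)$ and $(\ln W)'\asymp1$ in the gas. Hence $\varphi_2\le C\varphi_cW_2^C$, which gives the last part of Eq. (16).

Let $\nu=(1+\gamma^2)^{-1/2}$. Beyond point 2, Eq. (14) gives $\dot W=(4\mathcal M_\infty^2/\nu^2+\epsilon^2W^2)^{1/2}+O(\delta)$. The errors are integrable uniformly in $\epsilon$, because

$$\int_W^\infty\frac{\delta\,dW}{W\dot W}=O(W^{-1/2}).\tag{17}$$

Therefore

$$\mathcal M_\infty\int_{x_2}^\infty\frac{dx}{R^2}=\nu\,{\rm arsinh}\frac{2\mathcal M_\infty}{\nu\epsilon W_2}+O(1)=\nu\ln\frac\gamma\epsilon+O(1).$$

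We now integrate $\varphi'=q_\infty/R^2$ and the equation for $N$ in Eq. (13). Since $(1-\nu)\ln\gamma$ is bounded,

$$\varphi(\infty)=\gamma\Big[\nu\ln\frac\gamma\epsilon+O(1)\Big],\qquad N_\infty\asymp\epsilon^{-\nu},\qquad\frac{r_H}{\lambda_2}\asymp\epsilon^{\nu-2}.\tag{18}$$

Eliminating $\epsilon$ gives Eq. (1).

For Eq. (3), integrate $J'$ up to the point where $W=\epsilon^{-4/5}$, which is outside the gas. The matter term contributes $4G\epsilon^2\mu_0N_f$, and the other term contributes $O(\epsilon^2W^2)=O(\epsilon^{2/5})$. At that point Eq. (14) gives

$$J=4\mathcal M-X=\mathcal M_\infty(4-2/\nu)+O(\epsilon^{2/5}).$$

Equation (3) follows from Eq. (15), $\mu_\infty=\mu_0/N_\infty$ and $\epsilon=O(\sqrt{\lambda_2/r_H})$.

**Existence at prescribed mass and vacuum.** Consider the topological cube

$$\epsilon_1\le\epsilon\le\epsilon_0,\qquad\sqrt\epsilon\le\varphi_c\le\varphi_{\max},\qquad Z_-\le Z_0\le Z_+ ,$$

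with $\epsilon_1>0$. Label data in $\overline{\mathcal O}$ by the sign of $u_+$ at exit. Label data outside it by $-$ on $\mathcal A$ and $+$ on $\mathcal B$. By (c), transversality and compactness, the two rules agree on $\partial\mathcal O$ for small $\epsilon_0$.

The two labeled sets are therefore open and disjoint, and their complement is the set of trapped solutions. The difference of the distances to their complements is a continuous function. It vanishes exactly on the trapped set and has opposite signs on the faces $Z_0=Z_\pm$.

On the trapped set, $M$, $\gamma$ and $\varphi(\infty)$ are continuous, since Eq. (13) bounds the tails uniformly. Choose $\varphi_{\max}=\varphi_\infty$. Trapped solutions on the other faces behave as follows.

- At $\varphi_c=\varphi_{\max}$, monotonicity gives $\varphi(\infty)>\varphi_\infty$.
- At $\varphi_c=\sqrt\epsilon$, Eqs. (16) and (18) give $\varphi(\infty)=O(\epsilon^{\kappa/2}|\ln\epsilon|)$, which is below $\varphi_\infty$ for small $\epsilon_0$.
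- At $\epsilon=\epsilon_0$, the mass is at most $C\epsilon_0^{-2}$.
- At $\epsilon=\epsilon_1$, the mass is at least $1/(C\epsilon_1)$.

Given a target mass above $C\epsilon_0^{-2}$, take $\epsilon_1$ small enough that the last bound exceeds it. By Tietze's theorem, the deviations of the mass and of $\varphi(\infty)$ from their targets extend continuously to the cube, keeping their signs on these faces.

The Poincaré–Miranda theorem [12] states that three continuous functions on a cube, each with opposite signs on its own pair of opposite faces, have a common zero. This zero is the solution required in (I).

Finally, consider trapped solutions with $\epsilon\to0$. Their data accumulate in $\mathcal G$, because exit is an open condition. Along a convergent sequence $\gamma$ tends to the $\epsilon=0$ value. This follows from Eq. (13) if the limiting $\varphi_c$ is positive, and from Eq. (16) if it is zero.

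Now take $\varphi_{\max}$ to be the central value found at the end of Sec. 3.2. For small $\epsilon_0$, trapped solutions have $\gamma>\gamma_1$ on the face $\varphi_c=\varphi_{\max}$ and $\gamma<\gamma_1$ on the opposite face. The same argument, with $\gamma-\gamma_1$ in place of $\varphi(\infty)-\varphi_\infty$, completes the proof of (II).

## 4 Implications for gravitational wave observations

The benchmark of Ref. [6] has $m_f\sim10^{13}$ GeV, $g\sim10^{-3}$ and $\lambda_2m_{\rm Pl}\sim10^{12}$, for which $\gamma\sim1$ was estimated. Here $\varphi_\infty\approx2.9\times10^{-3}$. As an estimate, we apply Eq. (1) without its uncomputed $O(1)$ term. This gives $\gamma\approx5.5\times10^{-5}$ at $10M_\odot$ and $\gamma\approx4.5\times10^{-5}$ at $10^6M_\odot$.

Two effects cause the difference. First, the force on the scalar vanishes with the local fermion mass, so $\varphi$ cannot cross zero. This is lost when only the linear correction to the potential is kept. Second, the available field range is spread over the whole redshift between the gas and infinity.

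A large suppression is present regardless of the $O(1)$ term. For a test field on a vacuum Schwarzschild exterior, $\varphi_\infty-\varphi=\frac12\gamma\ln(1/|g_{tt}|)$. If that exterior extends only to $|g_{tt}|=e^{-2}$, then $\varphi>0$ already forces $\gamma<3\times10^{-3}$ for this benchmark.

The mass dependence also changes the signal. For a circular binary with relative speed $v$, the fluxes quoted in Ref. [6] give

$$\frac{P_{\rm dipole}}{P_{\rm GW}}=\frac5{96}\frac{(\gamma_1-\gamma_2)^2}{v^2},$$

where $\gamma_{1,2}$ now refer to the two bodies. A universal $\gamma$ would make this vanish for two 2-2-holes. By Eq. (1), holes of sufficiently different masses have different $\gamma$, so dipole emission dominates their scalar flux at low speed.

## 5 Summary

We have constructed exact scalarized 2-2-holes of every sufficiently large mass. In a fixed theory, their charge-to-mass ratio is asymptotic to $\sqrt{4\pi}\,m_f/[g\,m_{\rm Pl}\ln(r_H/\lambda_2)]$. Over all couplings, its supremum in the large mass limit lies between $0.142$ and $0.400$. We have not determined the optimal constant.

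The proofs concern a massless scalar and a cold gas in Einstein–Weyl gravity. They do not cover the $\mathcal R^2$ term, a scalar potential, or a 2-2-hole surrounded by an extended envelope of matter. They also give no numerical value for the mass threshold in (I). Uniqueness and dynamical stability remain open.

## Appendix A: Control of the massive spin-2 mode

Equations (4) and (6) give $Y'=2X-4\mathcal M$, $\;\dot Y/Y=Y'/W$, and

$$\dot X=\epsilon^2W+\frac{aZ^2}S+2S\mathcal P,\qquad\dot D=aWZ+f,\qquad f=2\epsilon^2W+\frac{(J+D)Y'}W-4S(\mathcal P+\mathcal T).\tag{A1}$$

**Proof of (a).** Consider the maximal interval after $x_1$ on which $|u_+|\le2$, $|u_-|\le1$, $Y\ge c/2$, $W\ge\Lambda$, $N'\ge0$, and $R^2\le2/c$ wherever there is gas. We show that only the first condition can fail. All constants are independent of $\Lambda$ and $\epsilon$.

On this interval $\delta^2\le2/\Lambda$, $D=O(\delta/\sqrt Y)$ and $Z=O(\delta/W)$. Also $Z^2/S=O(\delta^2/W)$ and $S(\mathcal P+\mathcal T)=O(W^{-3})$. Both $X$ and $\mathcal M$ increase from values bounded below, so $\dot W\asymp X\ge c/2$.

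The difference $L=X-\epsilon W$ obeys

$$\dot L=-\epsilon\,[L+D+O(1/W)]+O(W^{-2}).\tag{A2}$$

Since $\int W^{-2}d\theta=O(1/\Lambda)$, it is bounded. Hence $X\asymp1+\epsilon W=W\delta^2$. Equations (6) and (7) now give Eq. (13), and with it Eq. (17) and $N'>0$.

Multiplying Eq. (5) by $Y$ gives

$$\frac{\frac34(Y'-aD)^2-4q^2}{1-Z/Y}+(J+D)Y'=\epsilon^2W^2+\frac{aW^2Z^2}{2Y}+Y\mathcal P .$$

As $J,Y'=O(X)$, this first shows that $q=O(X)$. The identity $\frac34Y'^2+JY'=X^2-4\mathcal M^2$ then yields Eq. (14). In particular $Y'=2(X-2\mathcal M)\ge-C\delta$. By Eq. (17), $\ln Y$ falls by at most $O(\Lambda^{-1/2})$, so $Y>c/2$.

In the gas, $R\asymp1$ and $N=RW/Y\asymp W$. The condition $s<1$ gives $\varphi=O(1/W)$, and hence $\epsilon W^2=O(1)$. The ratio $w=q/\varphi$ satisfies

$$w'=g^2\chi R^2-w^2/R^2,\qquad w(0)=0 .$$

Thus $w\le C\sup R^2$ and $q=O(\varphi)$, a bound that is trivial if $\varphi_c=0$. Equation (14) now gives $Y'=O(\delta)$ in the gas. So $\ln Y$ changes there by $O(\Lambda^{-1/2})$, and $R^2<2/c$.

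Finally, $Wf=2(\epsilon^2W^2-X^2)+O(X)=O(X)$, because $L$ is bounded. Therefore $f$, $\dot W/W$, $\dot Y/Y$ and $\dot\delta/\delta$ are all $O(\delta^2)$. Using $W\dot Z=aYD$ and Eq. (A1),

$$\dot u_\pm=\pm a\sqrt Y\,\Big[u_\pm+O(\delta)\big(1+|u_+|+|u_-|\big)\Big].\tag{A3}$$

For large $\Lambda$, the flow points strictly inward at $|u_-|=1$ and strictly outward at $|u_+|=2$. The same estimates bound all variables, and keep $R$ and $S$ positive, on finite $\theta$ intervals. This proves (a).

**Proof of (b).** By Sec. 3.1, $\dot W\to4b+J_\infty>0$, and $\theta\to\infty$ since $S\le1$. All entry conditions other than those on $u_\pm$ therefore hold for some $c$ and all large $x_1$. The same asymptotics show that $f$, $\dot W/W$ and $\dot Y/Y$ are $O(1/W)$. So Eq. (A3) holds at large $x$, with $\delta\to0$.

The set $|u_+|>\max(|u_-|,\frac12)$ is then forward invariant. In it $ZZ'>0$, which is incompatible with $Z\to0$. Hence $|u_+|\le\max(|u_-|,\frac12)$ at large $x$. By Eq. (A3), $|u_-|$ then decays exponentially whenever it is at least $\frac12$. Eventually $|u_\pm|\le\frac12$, which proves (b).

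**Proof of (c).** At $\epsilon=0$ we have $J>c$. Until exit, $h=(J+D)/Y>0$, and $E>0$ by Eq. (7) and $Y'\ge-C\delta$. A trapped solution thus lies in $\mathcal G$.

At an exit, labeled $e$, both $Z$ and $D$ have the sign of $u_+$, and $W|Z|>\frac12W^{-1/2}$. We show that $D$ keeps its sign as long as $h>0$ and $E\ge0$.

Suppose $u_+=2$. At a first later zero of $D$, Eqs. (5) and (8) give $E>h$, so $Y'=4RR'>0$. Hence

$$D'\ge2aZN^2-4(\mathcal P+\mathcal T).$$

The right side has increased since the exit, where it equals $[aWZ(1-Z/Y)+O(W^{-3})]/S>0$. This is impossible at a first zero. Thus $Z$ and $h$ keep increasing, which excludes $\mathcal A$. Equation (10) excludes $\mathcal G$, so the solution lies in $\mathcal B$.

Suppose $u_+=-2$. While $D<0$, $|Z|$ increases, $h$ decreases, and $Y'\le|Y_e'|+h_e|Z|$. At a first zero of $D$ we have $Y=J/h>Y_e$, so

$$D'\le-|Z|\left[\frac{aY}{S^2}-\frac{h|Y'|}{|Z|}-h^2\right]_e .$$

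At the exit, $Sh=O(1/W)$ and $Y'=O(1)$. The bracket multiplied by $S_e|Z_e|$ is therefore $aW_e|Z_e|+O(1/W_e)>0$. So $D'<0$, which is again impossible.

Thus $D$ stays negative, and Eq. (10) excludes $\mathcal G$. Equations (5) and (8) require $D>0$ at a zero of $E$, which excludes $\mathcal B$. The solution lies in $\mathcal A$, and (c) follows.
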